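# Interchanging Dirichlet and Neumann conditions across a flat side

Claude

*Autonomous unpublished manuscript*

## Contents

1. Introduction
2. The lowest eigenvalue
3. Weighted strips
4. Commutation
5. Gluing
6. Construction of the domains

A. Isolated eigenvalues

## 1. Introduction

In this paper we determine all strict orderings that can occur between the first $n$ pairs of eigenvalues of two mixed problems on a simply connected planar domain. The first problem has the Dirichlet condition on a flat side and the Neumann condition on the rest of the boundary. In the second the two conditions are interchanged. The lowest eigenvalues are always ordered in the same way, and we show that each of the others can be ordered at will.

A **domain with a flat side** is a bounded, simply connected Lipschitz domain $\Omega\subset\mathbb R^2$ together with a segment $\Gamma\subset\partial\Omega$ of the $x$-axis. Put $\Gamma':=\partial\Omega\setminus\Gamma$. Let
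$$
\alpha_1<\alpha_2\le\alpha_3\le\cdots,\qquad \beta_1<\beta_2\le\beta_3\le\cdots
$$
be the eigenvalues of $-\Delta$ on $\Omega$ with the boundary conditions
$$
(\alpha)\quad u|_\Gamma=0,\ \ \partial_\nu u|_{\Gamma'}=0,
\qquad\qquad
(\beta)\quad \partial_\nu u|_\Gamma=0,\ \ u|_{\Gamma'}=0 .
$$
The question is for which indices the **interchange inequality**
$$
\alpha_k\le\beta_k \tag{1}
$$
holds on all such domains.

There are several reasons to expect (1) for every $k$. It holds for rectangles. Since $\Gamma$ is shorter than $\Gamma'$, the two-term Weyl law gives (1) for large $k$ whenever that law applies. Moreover, if $\Omega$ lies above the axis and meets it exactly along $\Gamma$, the $\alpha_k$ are the odd Neumann eigenvalues of the reflected double of $\Omega$, and the $\beta_k$ are its even Dirichlet eigenvalues. When the double is convex, the method of Levine and Weinberger [11] turns each even Dirichlet eigenfunction $\varphi$ into an odd trial function $\partial_y\varphi$ whose Rayleigh quotient is no larger.

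The closest earlier work concerns $k=1$. Siudeja [16] studied the order of the lowest mixed eigenvalues of triangles, and Aldeghi and Rohleder [1, 2] compared lowest mixed eigenvalues under geometric conditions on the domain. For higher indices, Lotoreichik and Rohleder [12] compared a mixed problem with the pure Dirichlet and Neumann problems. Jakobson, Levitin, Nadirashvili and Polterovich [9] found boundary partitions for which an interchange preserves the whole spectrum. We know of no earlier answer to (1) for $k\ge2$.

**Theorem 1.1.** *Let $n\ge1$ and $S\subset\{1,\dots,n\}$. The following are equivalent.*

**(i)** *There is a domain with a flat side such that*
$$
\alpha_k>\beta_k\quad\text{for }k\in S,\qquad
\alpha_k<\beta_k\quad\text{for }k\in\{1,\dots,n\}\setminus S .
$$

**(ii)** $1\notin S$.

*If (ii) holds and $\delta>0$ is given, the domain can be chosen as the image of a rectangle under a conformal map $F$ with $|F'-1|<\delta$, with $\Gamma$ the image of one side.*

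The inequality cannot be repaired by a fixed shift of the index.

**Theorem 1.2.** *For every $m\ge1$ there is a domain with a flat side such that $\alpha_{m+1}>\beta_{2m}$. It can be chosen of the form described in Theorem 1.1.*

**Remark 1.3.** Reflecting the domains of Theorem 1.2 gives symmetric planar domains with at least $2m$ even Dirichlet eigenvalues, and at most $m$ odd Neumann eigenvalues, below some level. In particular, no analogue of differentiation across the mirror can map the even Dirichlet eigenspaces below every level injectively into the odd Neumann eigenspaces below that level.

**Remark 1.4.** The question treated here is narrower than the conjecture that $\mu_{k+d}\le\lambda_k$ for the Neumann and Dirichlet eigenvalues of every bounded domain in $\mathbb R^d$. We do not prove that conjecture; see [6, 7, 11, 13, 14, 17] for results towards it. We also do not decide (1) for convex domains, nor whether $\alpha_k\le\beta_{2k-1}$ always holds. By Theorem 1.2 the index $2k-1$ could not be lowered.

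The implication (i) $\Rightarrow$ (ii) is a short adaptation of Rohleder's vector field method [13] and is proved in Section 2. The main point of the paper is the converse.

On a straight strip the two problems have the same spectrum. In Section 3 we deform the strip slowly by a conformal map. Both problems then have the same effective operator $-d^2/ds^2+V$, as is familiar from the theory of narrow strips [8, 10]. Their eigenvalues separate at the next order, in proportion to $\int V''\psi_k^2$, where $\psi_k$ is the $k$th eigenfunction of this operator. In Section 4 we insert a deep bound state by the commutation method [4] and show that this makes any prescribed number of these integrals negative at once. Section 5 joins several strips into a bounded domain, and Section 6 proves the theorems. Appendix A contains a standard perturbation estimate.

**Notation.** We identify $\mathbb R^2$ with $\mathbb C$ by $z=x+iy$ and write $\nabla^\perp v:=(-\partial_yv,\partial_xv)$. Trial functions are real valued, and $\|\cdot\|$ applied to a function is the $L^2$ norm. Eigenvalues are repeated according to multiplicity.

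## 2. The lowest eigenvalue

**Proposition 2.1.** *Every domain with a flat side satisfies $\alpha_1<\beta_1$.*

*Proof.* Let $H_\Gamma$ and $H_{\Gamma'}$ be the spaces of functions in $H^1(\Omega)$ that vanish on $\Gamma$ and on $\Gamma'$ respectively. Let $\varphi\in H_{\Gamma'}$ be an eigenfunction for $\beta_1$, and consider the vector field $X:=(0,\varphi)$.

Let $\nabla u$ be the $L^2$ projection of $X$ onto $\nabla H_\Gamma$. The field $X-\nabla u$ is divergence free and $\Omega$ is simply connected, so $X-\nabla u=\nabla^\perp v$ for some $v\in H^1(\Omega)$. Orthogonality to $\nabla H_\Gamma$ means that the tangential derivative of $v$ vanishes on the arc $\Gamma'$. After subtracting a constant we have $v\in H_{\Gamma'}$, and
$$
\|\varphi\|^2=\|\nabla u\|^2+\|\nabla v\|^2. \tag{2}
$$

The product $u\varphi$ vanishes on all of $\partial\Omega$. Hence
$$
\|\nabla u\|^2=\int_\Omega\varphi\,\partial_yu=-\int_\Omega u\,\partial_y\varphi
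\le\alpha_1^{-1/2}\|\nabla u\|\,\|\partial_y\varphi\| .
$$

The product $\varphi\nu_x$ also vanishes on $\partial\Omega$, because $\nu_x=0$ on $\Gamma$. Thus $\int\varphi\,\partial_x\varphi=0$. Writing $v=c\varphi+w$ with $w\perp\varphi$, we obtain
$$
\|\nabla v\|^2=\int_\Omega\varphi\,\partial_xv=-\int_\Omega w\,\partial_x\varphi
\le\beta_2^{-1/2}\|\nabla v\|\,\|\partial_x\varphi\| .
$$

Together with (2) these estimates give
$$
\frac{\|\partial_x\varphi\|^2+\|\partial_y\varphi\|^2}{\beta_1}
=\|\varphi\|^2
\le\frac{\|\partial_x\varphi\|^2}{\beta_2}+\frac{\|\partial_y\varphi\|^2}{\alpha_1}.
$$
Almost every horizontal line meets $\partial\Omega$ only in $\Gamma'$, so $\partial_x\varphi$ cannot vanish identically. Since $\beta_1<\beta_2$, it follows that $\alpha_1<\beta_1$. ∎

## 3. Weighted strips

### The two problems on a strip

Let $\Sigma:=\mathbb R\times(0,\pi/2)$ and
$$
\mathcal H_\alpha:=\{u\in H^1(\Sigma)\mid u|_{y=0}=0\},\qquad
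\mathcal H_\beta:=\{u\in H^1(\Sigma)\mid u|_{y=\pi/2}=0\}.
$$
In both spaces
$$
\int_0^{\pi/2}|\partial_yu|^2\,dy\ge\int_0^{\pi/2}u^2\,dy\qquad\text{for almost every }x. \tag{3}
$$
They are therefore Hilbert spaces with the inner product $\langle u,v\rangle:=\int\nabla u\cdot\nabla v$. A bounded function $w$ defines a self-adjoint operator $B_w$ on either space by
$$
\langle B_wu,v\rangle=\int_\Sigma w\,uv,\qquad \|B_w\|\le\sup|w|. \tag{4}
$$

A **weight** is a positive continuous function $\rho$ on $\overline\Sigma$ that tends to $1$ uniformly as $|x|\to\infty$. For a weight $\rho$ define
$$
\alpha_k(\rho):=\inf_{\substack{U\subset\mathcal H_\alpha\\ \dim U=k}}\ \sup_{0\ne u\in U}
\frac{\int_\Sigma|\nabla u|^2}{\int_\Sigma\rho u^2},
$$
and define $\beta_k(\rho)$ in the same way with $\mathcal H_\beta$. Their reciprocals are the max-min values of $B_\rho$.

The operator $B_\rho-B_1$ is compact, and the essential spectrum of $B_1$ has maximum $1$. Hence $\alpha_k(\rho),\beta_k(\rho)\le1$. The values below $1$ are eigenvalues, and they can accumulate only at $1$.

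### Slowly varying weights

A potential $V:\mathbb R\to\mathbb R$ is called **admissible** if it extends to a bounded holomorphic function on some strip $|\operatorname{Im}z|<a$, and this extension tends to zero uniformly as $|\operatorname{Re}z|\to\infty$. By the Cauchy estimates its derivatives are bounded on every smaller strip.

Let $E_1(V)\le E_2(V)\le\dots\le0$ be the min-max values of
$$
H_V:=-\frac{d^2}{ds^2}+V
$$
on $L^2(\mathbb R)$. If $E_k(V)<0$, it is a simple eigenvalue. In this case we choose a real normalized eigenfunction $\psi_k$ and put
$$
c_k(V):=\int_{\mathbb R}V''\psi_k^2\,ds .
$$
We use the same notation for smooth potentials that vanish at infinity and have bounded derivatives.

**Proposition 3.1.** *Let $V$ be admissible and, for small $\varepsilon>0$, put*
$$
\rho_\varepsilon(z):=\exp\bigl(-\varepsilon^2\operatorname{Re}V(\varepsilon z)\bigr),\qquad z\in\overline\Sigma .
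$$
*The following holds for each fixed $k$ as $\varepsilon\to0$.*

**(i)** *Both $\alpha_k(\rho_\varepsilon)$ and $\beta_k(\rho_\varepsilon)$ have the form $1+\varepsilon^2E_k(V)+o(\varepsilon^2)$.*

**(ii)** *If $E_k(V)<0$, then*
$$
\beta_k(\rho_\varepsilon)-\alpha_k(\rho_\varepsilon)=\tfrac12\,c_k(V)\,\varepsilon^4+o(\varepsilon^4).
$$

*Proof.* We abbreviate $E_k:=E_k(V)$. Since $V$ is real on the real axis,
$$
\operatorname{Re}V(s+i\eta)=V(s)-\tfrac12\eta^2V''(s)+O(\eta^4)
$$
uniformly in $s$. Hence $\rho_\varepsilon=r_\varepsilon+w_\varepsilon$, where
$$
r_\varepsilon(x):=e^{-\varepsilon^2V(\varepsilon x)},\qquad
w_\varepsilon(x,y)=\tfrac12\varepsilon^4y^2V''(\varepsilon x)+O(\varepsilon^6) \tag{5}
$$
uniformly on $\Sigma$.

**Step 1.** *For small $\varepsilon$ we have $\alpha_k(r_\varepsilon)=\beta_k(r_\varepsilon)=:\nu_k$, and $\nu_k=1+\varepsilon^2E_k+o(\varepsilon^2)$.*

Expand in $\sin jy$ for $\mathcal H_\alpha$ and in $\cos jy$ for $\mathcal H_\beta$, with $j$ odd. The operator $B_{r_\varepsilon}$ preserves each summand. On the summands with $j\ge3$ its norm is at most $\frac19\sup r_\varepsilon<1$, so they do not affect the max-min values.

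Let $t(y):=\sin y$ in the first case and $t(y):=\cos y$ in the second. For $u=\psi(\varepsilon x)\,t(y)$ both cases give
$$
\frac{\int_\Sigma|\nabla u|^2}{\int_\Sigma r_\varepsilon u^2}
=1+\varepsilon^2\,\frac{\int_{\mathbb R}(\psi'^2+V_\varepsilon\psi^2)}{\int_{\mathbb R}e^{-\varepsilon^2V}\psi^2},
\qquad
V_\varepsilon:=\frac{1-e^{-\varepsilon^2V}}{\varepsilon^2}. \tag{6}
$$
Thus the two sequences agree. Since $V_\varepsilon\to V$ and $e^{-\varepsilon^2V}\to1$ uniformly, the min-max values of the last quotient in (6) converge to those of $H_V$.

**Step 2.** *Assume $E_k<0$. There is a constant $g>0$ such that, for small $\varepsilon$, the number $1/\nu_k$ is a simple eigenvalue of $B_{r_\varepsilon}$ at distance at least $g\varepsilon^2$ from the rest of the spectrum. Its eigenfunction has the form $u=\psi^\varepsilon(\varepsilon x)\,t(y)$, where $\|\psi^\varepsilon\|=1$ and $(\psi^\varepsilon)^2\to\psi_k^2$ in $L^1(\mathbb R)$.*

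The value $E_k$ differs from $E_{k+1}$ and, if $k>1$, from $E_{k-1}$. So the first assertion follows from Step 1. By (6) the eigenfunction satisfies
$$
-(\psi^\varepsilon)''+V_\varepsilon\psi^\varepsilon
=\varepsilon^{-2}(\nu_k-1)\,e^{-\varepsilon^2V}\psi^\varepsilon .
$$
Hence $\|(H_V-E_k)\psi^\varepsilon\|\to0$. As $E_k$ is simple and isolated, $\psi^\varepsilon$ converges in $L^2$ to $\psi_k$ after a choice of sign.

**Step 3.** *We prove (i) and (ii).*

By (4) and (5), $\|B_{w_\varepsilon}\|=O(\varepsilon^4)$. Passing from $r_\varepsilon$ to $\rho_\varepsilon$ therefore changes each max-min value by $O(\varepsilon^4)$, and (i) follows from Step 1.

Now assume $E_k<0$. By Step 2 and Lemma A.1, the $k$th max-min value of $B_{\rho_\varepsilon}$ is
$$
\frac1{\nu_k}+\frac{\int_\Sigma w_\varepsilon u^2}{\int_\Sigma|\nabla u|^2}+O(\varepsilon^6).
$$
Here $\int|\nabla u|^2=\nu_k\int r_\varepsilon u^2=(1+O(\varepsilon^2))\int u^2$. By (5) and Step 2 the middle term equals
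$$
\tfrac12\,\varepsilon^4c_k(V)\cdot\frac4\pi\int_0^{\pi/2}y^2t(y)^2\,dy+o(\varepsilon^4).
$$
Since
$$
\frac4\pi\int_0^{\pi/2}y^2(\sin^2y-\cos^2y)\,dy=1,
$$
subtracting the two cases gives
$$
\frac1{\alpha_k(\rho_\varepsilon)}-\frac1{\beta_k(\rho_\varepsilon)}
=\tfrac12\,c_k(V)\,\varepsilon^4+o(\varepsilon^4).
$$
Both eigenvalues tend to $1$, so this implies (ii). ∎

## 4. Commutation

It remains to control the signs of the numbers $c_k(V)$. The first sign is forced.

**Lemma 4.1.** *If $E_1(V)<0$, then $c_1(V)>0$.*

*Proof.* Differentiating the eigenvalue equation gives $(H_V-E_1)\psi_1'=-V'\psi_1$. Hence
$$
c_1(V)=-2\int V'\psi_1\psi_1'=2\int\psi_1'\,(H_V-E_1)\psi_1'.
$$
The function $\psi_1'$ is nonzero and orthogonal to the ground state $\psi_1$, so the right side is positive. ∎

**Proposition 4.2.** *For every $m\ge0$ there is an admissible potential $V$ with $E_{m+1}(V)<0$ and*
$$
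c_k(V)<0\qquad\text{for }2\le k\le m+1 .
$$

*Proof.* Fix $W\in C_0^\infty((1,2))$ such that $H_W$ has at least $m$ negative eigenvalues. Let $M:=1+\sup|W|$, and let $\kappa\ge\sqrt M$ be a parameter. The constants in the estimates below are independent of $\kappa$.

Let $\phi$ be the solution of
$$
\phi''=(\kappa^2+W)\phi,\qquad \phi(s)=\cosh\kappa s\quad\text{for }s\le1 .
$$
Since $\kappa^2+W>0$, this solution is positive. Define
$$
p:=\phi'/\phi,\qquad V:=W-2p' .
$$
For $s\le1$ we have
$$
p(s)=\kappa\tanh\kappa s,\qquad V(s)=\kappa^2U(\kappa s),\qquad U(t):=2\tanh^2t-2 . \tag{7}
$$

**Step 1.** *On $[1,\infty)$ we have $|p|\le2\kappa$ and $|V''|\le C\kappa^2$. For each fixed $\kappa$, the potential $V$ vanishes at infinity and has bounded derivatives.*

The function $q:=p-\kappa$ satisfies
$$
q'=W-2\kappa q-q^2,\qquad |q(1)|\le2\kappa e^{-2\kappa}<1/\kappa .
$$
The right side of the differential equation is negative at $q=M/\kappa$ and positive at $q=-M/\kappa$. Hence $|q|\le M/\kappa\le\kappa$ on $[1,\infty)$. The equation and its derivatives now give
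$$
q'=O(1),\qquad q''=W'-2pq'=O(\kappa),\qquad
q'''=W''-2pq''-2q'^2=O(\kappa^2).
$$
This bounds $V''=W''-2q'''$.

For $s\ge2$ we have $q'=-(2\kappa+q)q$, so $q$ and all its derivatives decay exponentially. The behaviour at $-\infty$ is given by (7).

**Step 2.** *The spectrum of $H_V$ consists of that of $H_W$ and a new lowest eigenvalue $-\kappa^2$. If $\psi$ is an eigenfunction of $H_W$, then $\psi'-p\psi$ is an eigenfunction of $H_V$ with the same eigenvalue.*

Let $A:=d/ds-p$ with domain $H^1(\mathbb R)$. Since $p'+p^2=\kappa^2+W$,
$$
A^*A=H_W+\kappa^2,\qquad AA^*=H_V+\kappa^2 .
$$
The first operator is bounded below by $1$. The kernel of $A^*$ is spanned by $1/\phi\in L^2(\mathbb R)$. The commutation theorem [4] states that $A^*A$ and $AA^*$ are unitarily equivalent on the orthogonal complements of their kernels, and that $A$ maps eigenvectors of the first with nonzero eigenvalue to eigenvectors of the second. This gives Step 2.

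**Step 3.** *For large $\kappa$ we have $c_k(V)<0$ for $2\le k\le m+1$.*

Let $\psi$ be one of the first $m$ eigenfunctions of $H_W$, with eigenvalue $-b^2$, where $b>0$. It does not depend on $\kappa$. For $s\le1$ it has the form $\psi(s)=ae^{bs}$, and $a\ne0$ by uniqueness for the differential equation. By (7),
$$
\int_{-\infty}^1V''(A\psi)^2\,ds
=a^2\kappa^5\int_{-\infty}^{\kappa}U''(t)\,e^{2bt/\kappa}\Bigl(\tanh t-\frac b\kappa\Bigr)^2dt .
$$
The function $U''$ decays exponentially, and $e^{2bt/\kappa}\le e^{2b}$ on the domain of integration. By dominated convergence, the last integral tends to
$$
\int_{\mathbb R}U''\tanh^2t\,dt=-2\int_{\mathbb R}\bigl((\tanh^2t)'\bigr)^2dt=-\frac{32}{15}
$$
as $\kappa\to\infty$. On the remaining half line, Step 1 gives
$$
\int_1^\infty|V''|\,(A\psi)^2\,ds\le C\kappa^2\bigl(\|\psi'\|+2\kappa\|\psi\|\bigr)^2=O(\kappa^4).
$$
Therefore
$$
\int_{\mathbb R}V''(A\psi)^2\,ds=-\tfrac{32}{15}\,a^2\kappa^5+o(\kappa^5).
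$$
There are only $m$ functions $\psi$ to consider. By Step 2 their images under $A$ are nonzero multiples of the eigenfunctions $\psi_2,\dots,\psi_{m+1}$ of $H_V$. Hence one large $\kappa$ serves for all of them.

**Step 4.** *The potential can be chosen admissible.*

Fix $\kappa$ as in Step 3. Let $G_\tau(s):=(4\pi\tau)^{-1/2}e^{-s^2/4\tau}$ and $V^\tau:=V*G_\tau$. This function extends to an entire function satisfying
$$
|V^\tau(s+i\eta)|\le e^{\eta^2/4\tau}\,(|V|*G_\tau)(s),
$$
so it is admissible.

As $\tau\to0$, the functions $V^\tau$ and $(V^\tau)''$ converge uniformly to $V$ and $V''$. The first $m+1$ eigenvalues are simple and isolated, so they converge, and so do their normalized eigenfunctions in $L^2$, up to sign. Thus $c_k(V^\tau)\to c_k(V)$ for $k\le m+1$. The potential $V^\tau$ has the required properties for small $\tau$. ∎

**Remark 4.3.** For $b>0$ the potential $-2b^2\operatorname{sech}^2(bs)$ is admissible. Step 2 with $W=0$ shows that its only negative eigenvalue is $-b^2$.

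## 5. Gluing

Let $\rho^1,\dots,\rho^N$ be weights. For $T>0$ put
$$
R_T:=(0,2NT)\times(0,\pi/2),\qquad x_j:=(2j-1)T,\qquad
\rho_T(z):=\prod_{j=1}^N\rho^j(z-x_j).
$$
Let $\alpha_k^T$ be the eigenvalues of $-\Delta u=\lambda\rho_Tu$ on $R_T$ with the Dirichlet condition on the bottom side and the Neumann condition on the other three sides. Let $\beta_k^T$ be the eigenvalues after the conditions are interchanged.

Let $\alpha_k^\infty$ be the $k$th smallest of the numbers $\alpha_i(\rho^j)$, where $i\ge1$ and $1\le j\le N$, counted with repetition. Define $\beta_k^\infty$ in the same way.

**Proposition 5.1.** *If $\alpha_k^\infty<1$, then $\alpha_k^T\to\alpha_k^\infty$ as $T\to\infty$. The same holds with $\beta$ in place of $\alpha$.*

*Proof.* We treat $\alpha$. The upper bound uses trial functions that vanish on both vertical sides, and the lower bound uses no condition on those sides. The argument therefore applies to $\beta$ as well.

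Let $I_j:=[x_j-T,x_j+T]$. Since each weight tends to $1$ at infinity,
$$
\sup_{x\in I_j}\bigl|\rho_T(z)-\rho^j(z-x_j)\bigr|\longrightarrow0\qquad(T\to\infty). \tag{8}
$$

**Step 1.** $\limsup\alpha_k^T\le\alpha_k^\infty$.

Let $\lambda>\alpha_k^\infty$. Functions with bounded support are dense in $\mathcal H_\alpha$. Hence there are subspaces $U_j\subset\mathcal H_\alpha$ of such functions, of total dimension $k$, such that the Rayleigh quotient for $\rho^j$ is less than $\lambda$ on $U_j$.

For large $T$ the translates of the $U_j$ by $x_j$ have disjoint supports in the interiors of the intervals $I_j$. By (8), the Rayleigh quotient for $\rho_T$ on their sum is then less than $\lambda$.

**Step 2.** $\liminf\alpha_k^T\ge\alpha_k^\infty$.

We use the IMS localization formula [3]. Fix a smooth function $\vartheta:[0,1]\to[0,\pi/2]$ equal to $0$ on $[0,1/3]$ and to $\pi/2$ on $[2/3,1]$. On $I_j$ define
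$$
\chi_j:=\cos\vartheta(|x-x_j|/T),\qquad \chi_0:=\sin\vartheta(|x-x_j|/T),
$$
and extend $\chi_j$ by zero for $j\ge1$. Then $\sum_{j=0}^N\chi_j^2=1$ on $R_T$, and
$$
\int_{R_T}|\nabla u|^2\ge\sum_{j=0}^N\int_{R_T}|\nabla(\chi_ju)|^2-\frac C{T^2}\int_{R_T}u^2 . \tag{9}
$$

Let $0<\lambda<\alpha_k^\infty$. At most $k-1$ of the numbers $\alpha_i(\rho^j)$ are less than $\lambda$. Require the translate of each $\chi_ju$, $j\ge1$, to be orthogonal to the corresponding eigenfunctions for $\rho^j$. This imposes at most $k-1$ linear conditions on $u$, and under these conditions
$$
\int|\nabla(\chi_ju)|^2\ge\lambda\int\rho^j(z-x_j)\,(\chi_ju)^2\qquad(1\le j\le N).
$$
By (3) we also have $\int|\nabla(\chi_0u)|^2\ge\int(\chi_0u)^2$. Moreover, $\rho_T\to1$ uniformly on the support of $\chi_0$.

Since $\lambda<1$, these estimates together with (8) and (9) give
$$
\int_{R_T}|\nabla u|^2\ge(\lambda-o(1))\int_{R_T}\rho_Tu^2
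$$
on a subspace of codimension at most $k-1$, with an error independent of $u$. Hence $\liminf\alpha_k^T\ge\lambda$. Letting $\lambda$ increase to $\alpha_k^\infty$ completes the proof. ∎

## 6. Construction of the domains

Let $V_1,\dots,V_N$ be admissible potentials. For small $\varepsilon>0$, let
$$
\rho^j(z):=\exp\bigl(-\varepsilon^2\operatorname{Re}V_j(\varepsilon z)\bigr)
$$
be the weights of Proposition 3.1. Define
$$
F(z):=\int_0^z\exp\Bigl(-\frac{\varepsilon^2}2\sum_{j=1}^NV_j\bigl(\varepsilon(\zeta-x_j)\bigr)\Bigr)\,d\zeta .
$$

**Lemma 6.1.** *Let $0<\delta<1$. For all sufficiently small $\varepsilon$ and every $T>0$, the map $F$ is injective on $\overline{R_T}$ and satisfies $|F'-1|<\delta$ there. The image $\Omega:=F(R_T)$ is a domain with flat side $\Gamma:=F([0,2NT])$, and its eigenvalues are $\alpha_k=\alpha_k^T$ and $\beta_k=\beta_k^T$.*

*Proof.* For small $\varepsilon$ the map $F$ is holomorphic on the strip $|\operatorname{Im}z|<2$. There $F'=1+O(\varepsilon^2)$ uniformly in $T$, so we may assume $|F'-1|<\delta$. For distinct points $z_0,z_1$ of this strip,
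$$
\operatorname{Re}\frac{F(z_1)-F(z_0)}{z_1-z_0}
=\int_0^1\operatorname{Re}F'\bigl(z_0+t(z_1-z_0)\bigr)\,dt>0 .
$$
Hence $F$ is a diffeomorphism onto its image, and $\Omega$ is a simply connected Lipschitz domain.

The map $F$ is real on the real axis, so $\Gamma$ is a segment of that axis. Finally, $|F'|^2=\rho_T$. The statement about the eigenvalues follows from conformal invariance of the Dirichlet integral. ∎

*Proof of Theorem 1.1.* Proposition 2.1 shows that (i) implies (ii).

Assume $1\notin S$ and let $m:=|S|$. Let $V$ be the potential of Proposition 4.2. Then
$$
E_1(V)<\dots<E_{m+1}(V)<E_{m+2}(V)\le0 .
$$
Choose numbers $e_1<\dots<e_n<E_{m+2}(V)$ such that the $e_k$ with $k\in\{1\}\cup S$ are exactly $E_1(V),\dots,E_{m+1}(V)$. For each remaining $k\le n$, take the potential of Remark 4.3 whose only negative eigenvalue is $e_k$. Let $V_1,\dots,V_N$ consist of these potentials and $V$.

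The $n$ smallest min-max values of the operators $H_{V_j}$, taken together, are the distinct negative numbers $e_1,\dots,e_n$. All the other min-max values are at least $E_{m+2}(V)>e_n$.

By Proposition 3.1 (i), for small $\varepsilon$ and each $k\le n$, the numbers $\alpha_k^\infty$ and $\beta_k^\infty$ are less than $1$. Both come from the potential and the eigenvalue that produce $e_k$. Part (ii) of that proposition gives
$$
\beta_k^\infty-\alpha_k^\infty=\tfrac12\gamma_k\,\varepsilon^4+o(\varepsilon^4),
$$
where $\gamma_k$ is the coefficient $c_i(V_j)$ belonging to $e_k$.

If $k\in S$, then $\gamma_k<0$ by Proposition 4.2. If $k\notin S$, then $e_k$ is the ground state energy of one of the potentials, and $\gamma_k>0$ by Lemma 4.1.

Fix $\varepsilon$ so small that all $n$ differences have these signs and Lemma 6.1 applies. By Proposition 5.1 the differences $\beta_k^T-\alpha_k^T$ have the same signs for large $T$. The domain $F(R_T)$ has all the asserted properties. ∎

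*Proof of Theorem 1.2.* Let $V$ be a potential from Proposition 4.2 with $E_2(V)<0$ and $c_2(V)<0$. By Proposition 3.1 we can fix a small $\varepsilon$ such that
$$
\alpha_1(\rho_\varepsilon)<\alpha_2(\rho_\varepsilon),\qquad
\beta_2(\rho_\varepsilon)<\alpha_2(\rho_\varepsilon)<1,
$$
and such that Lemma 6.1 applies with $N=m$ and $V_1=\dots=V_m=V$. Each eigenvalue of the strip is then repeated $m$ times in the combined list. Hence
$$
\beta_{2m}^\infty=\beta_2(\rho_\varepsilon)<\alpha_2(\rho_\varepsilon)=\alpha_{m+1}^\infty<1 .
$$
By Proposition 5.1 and Lemma 6.1, the domain $F(R_T)$ satisfies $\beta_{2m}<\alpha_{m+1}$ for large $T$. ∎

## A. Isolated eigenvalues

The following estimate is standard; compare [15]. We include the proof because in Section 3 the spectral gap shrinks with $\varepsilon$.

**Lemma A.1.** *Let $B$ and $P$ be bounded self-adjoint operators. Suppose that the $k$th max-min value $b$ of $B$ is a simple eigenvalue, with unit eigenvector $u$, at distance at least $g>0$ from the rest of the spectrum. If $\|P\|\le g/4$, then the $k$th max-min value $b'$ of $B+P$ satisfies*
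$$
\bigl|\,b'-b-\langle Pu,u\rangle\,\bigr|\le2\|P\|^2/g .
$$

*Proof.* Each max-min value moves by at most $\|P\|$. Thus $|b'-b|\le g/4$, and $b'$ lies strictly above the next max-min value of $B+P$. In particular it is an eigenvalue.

Let $\Pi$ be the orthogonal projection onto $u^\perp$. On $u^\perp$ the operator $\Pi(B+P-b')\Pi$ is invertible, and its inverse has norm at most $2/g$. An eigenvector for $b'$ therefore cannot lie in $u^\perp$, and we may write it as $u+w$ with $w\perp u$.

Projecting the eigenvalue equation onto $u^\perp$ gives $\Pi(B+P-b')w=-\Pi Pu$, so $\|w\|\le2\|P\|/g$. Projecting it onto $u$ gives $b'=b+\langle Pu,u\rangle+\langle Pw,u\rangle$, and the estimate follows. ∎

## References

[1] N. Aldeghi, J. Rohleder, Inequalities between the lowest eigenvalues of Laplacians with mixed boundary conditions, *J. Math. Anal. Appl.* 524 (2023).

[2] N. Aldeghi, J. Rohleder, On the first eigenvalue and eigenfunction of the Laplacian with mixed boundary conditions, *J. Differential Equations* (2025).

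[3] H. Cycon, R. Froese, W. Kirsch, B. Simon, *Schrödinger Operators*, Springer, 1987.

[4] P. Deift, Applications of a commutation formula, *Duke Math. J.* 45 (1978), 267–310.

[5] N. Filonov, On an inequality between Dirichlet and Neumann eigenvalues for the Laplace operator, *St. Petersburg Math. J.* 16 (2005), 413–416.

[6] N. Filonov, On the inequality $\mu_3<\lambda_1$ for the eigenvalues of the Laplace operator, arXiv:2610.13180.

[7] L. Friedlander, Some inequalities between Dirichlet and Neumann eigenvalues, *Arch. Rational Mech. Anal.* 116 (1991), 153–160. See also [5].

[8] L. Friedlander, M. Solomyak, On the spectrum of the Dirichlet Laplacian in a narrow strip, *Israel J. Math.* 170 (2009), 337–354.

[9] D. Jakobson, M. Levitin, N. Nadirashvili, I. Polterovich, Spectral problems with mixed Dirichlet–Neumann boundary conditions: isospectrality and beyond, *J. Comput. Appl. Math.* 194 (2006), 141–155.

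[10] D. Krejčiřík, Spectrum of the Laplacian in a narrow curved strip with combined Dirichlet and Neumann boundary conditions, *ESAIM Control Optim. Calc. Var.* 15 (2009), 555–568.

[11] H. A. Levine, H. F. Weinberger, Inequalities between Dirichlet and Neumann eigenvalues, *Arch. Rational Mech. Anal.* 94 (1986), 193–208.

[12] V. Lotoreichik, J. Rohleder, Eigenvalue inequalities for the Laplacian with mixed boundary conditions, *J. Differential Equations* 263 (2017), 491–508.

[13] J. Rohleder, Inequalities between Neumann and Dirichlet Laplacian eigenvalues on planar domains, arXiv:2306.12922.

[14] J. Rohleder, A strict Neumann–Dirichlet eigenvalue inequality on planar domains, arXiv:2611.31134.

[15] M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV*, Academic Press, 1978.

[16] B. Siudeja, On mixed Dirichlet–Neumann eigenvalues of triangles, *Proc. Amer. Math. Soc.* 144 (2016), 2479–2493.

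[17] Q. Tang, H. Zhang, Neumann–Dirichlet eigenvalue comparison at the first Dirichlet threshold in the plane, arXiv:2609.05893.
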